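\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\nU}{\mathrm{U}}
\newcommand{\nN}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Frob}{\mathrm{Frob}}
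\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\bbra}[1]{[\![#1]\!]}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Gelfand--Kirillov dimension for unitary groups: a short proof]{A short computation of the Gelfand--Kirillov dimension of mod $p$ Hecke eigenspaces for unitary groups of rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F/F^+$ be a CM extension and $v$ a place of $F^+$ above $p$ which is unramified over $\bbQ$ and inert in $F$. Kozio\l{} and Morra proved that the Hecke eigenspace of a suitably generic Galois parameter, in the mod $p$ automorphic forms on a definite unitary group of rank 2, has Gelfand--Kirillov dimension $[F^+_v:\bbQ_p]$ as a representation of $\nU_{1,1}(F^+_v)$. We give a short proof, valid for $p\geq 5$ and any absolutely irreducible Galois representation. It uses ideas of Dospinescu--Pa\v{s}k\={u}nas--Schraen, Sorgdrager and Zhao, but none of their theorems, and no patching. The upper bound comes from Sen's theorem and the Artin--Rees lemma, and the lower bound from the Stone--Weierstrass theorem.
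\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and main result}
\label{intro:main}

Fix a prime $p$ and an unramified extension $K/\bbQ_p$ of degree $f$. For groups other than $\GL_2(\bbQ_p)$, the main candidates for a mod $p$ local Langlands correspondence are Hecke eigenspaces in spaces of mod $p$ automorphic forms. A first question about them is their size, which is measured by the Gelfand--Kirillov dimension. For $\GL_2(K)$ this dimension was shown to be $f$ in \cite{BHHMS,HW}, under genericity hypotheses. Kozio\l{} and Morra \cite{KM} obtained the same value for the unramified unitary group $\nU_{1,1}(K)$. The purpose of this paper is to give a short proof of their theorem.

We use their global setting. Let $F/F^+$ be a CM extension which is unramified at the finite places. Assume that $p$ is unramified in $F^+$, and that the places of $F^+$ above $p$ are inert in $F$. Let $\bbG$ be the totally definite unitary group in two variables over $\cO_{F^+}$ of \cite[\S 6A]{KM22}. Fix a place $v\mid p$ and put $K=F^+_v$, so that $\bbG(F^+_v)\cong\nU_{1,1}(K)$. For a finite field $\bbF$ of characteristic $p$ and a compact open subgroup $\sfK^v\subset\bbG(\bbA_{F^+}^{\infty,v})$, let $S_\bbG(\sfK^v,\bbF)$ be the space of locally constant functions
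$$\bbG(F^+)\backslash\bbG(\bbA_{F^+}^\infty)/\sfK^v\longrightarrow\bbF.$$
It is an admissible smooth representation of $\nU_{1,1}(K)$.

A Galois representation $\rhobar:\Gamma_F\to\GL_2(\bbF)$ defines a maximal ideal $\fm_{\rhobar}$ of the unramified Hecke algebra (Subsection \ref{global:setup}). An $L$-parameter $\rbar:\Gamma_{F^+}\to{}^C\nU_{1,1}(\bbF)$ gives such a $\rhobar$, namely the $\GL_2$-component of $\rbar|_{\Gamma_F}$ up to a normalizing twist. The ideal $\fm'_{\rbar}$ of \cite{KM} is obtained from $\fm_{\rhobar}$ by also fixing the eigenvalues of two Hecke operators at an auxiliary place.

\begin{thm}[{\cite[Thm. 1.1]{KM}}]
\label{thm:KM}
Suppose that $v$ is the only place of $F^+$ above $p$. Let $\rbar$ be an $L$-parameter with cyclotomic multiplier, and put $\pi(\rbar):=S_\bbG(\sfK^v,\bbF)[\fm'_{\rbar}]$. Suppose that:
\begin{itemize}
\item $\pi(\rbar)$ is nonzero;
\item the preimage under $\rbar$ of the identity component is $\Gamma_F$, and $\rbar(\Gamma_F)$ contains $\GL_2(\bbF_p)$;
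\item $F(\zeta_p)$ is not contained in the field cut out by $\mathrm{ad}^0(\rbar)$;
\item $\rbar$ is unramified away from $p$, and is tame and $12$-generic above $p$.
\end{itemize}
Then $\pi(\rbar)$ has Gelfand--Kirillov dimension $[K:\bbQ_p]$.
\end{thm}

We prove the following stronger statement.

\begin{thm}
\label{thm:main}
Suppose that $p\geq5$ and that $\rhobar$ is absolutely irreducible. For any level $\sfK^v$, every nonzero $\nU_{1,1}(K)$-subrepresentation of a finite direct sum of copies of $S_\bbG(\sfK^v,\bbF)[\fm_{\rhobar}]$ has Gelfand--Kirillov dimension $[K:\bbQ_p]$.
\end{thm}

This also gives the version of Theorem \ref{thm:KM} with several places above $p$ stated in \cite[\S 10.4]{KM}; see Corollary \ref{cor:several}. Our method concerns the dimension only, and does not recover the description of the invariants under the first congruence subgroup in \cite[Thm. 1.2]{KM}.

\subsection{Strategy}

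Two methods are known for results of this kind. The first, used in \cite{BHHMS,HW,KM} and shortened by Dotto and Le Hung \cite{DLH}, deduces the upper bound from multiplicity one theorems. It requires patching and explicit equations for potentially crystalline deformation rings. The lower bound then comes from patching as well \cite{GN}.

The second method, developed for $\GL_2$ and its inner forms, is the closest to ours. Dospinescu, Pa\v{s}k\={u}nas and Schraen \cite{DPS} showed that completed cohomology has an infinitesimal character in families. Sorgdrager \cite{Sor} showed that for a Banach representation with an infinitesimal character, the Casimir elements produce an ideal which kills a graded module attached to the reduction mod $p$. In \cite[Thm. 5.3.1]{SorThesis} he extended this to mod $p$ Hecke eigenspaces for quaternion algebras. (We know this thesis only through the account in \cite[\S 1]{DLLM}.) Zhao \cite{Zhao} proved that infinite-dimensional modules with this annihilation property are finite and faithful over the Iwasawa algebra of a ramified torus, which gives the exact dimension. His proof of faithfulness uses Frobenius pairs and the control theorem of Ardakov, Wei and Zhang along a tower of uniform subgroups.

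We keep the outline of the second method, and replace each of its three stages by a brief direct argument. Let $M$ be the completed homology localized at $\fm_{\rhobar}$. It is finite free over $\Lambda=W(\bbF)\bbra{H}$ for a small open subgroup $H\subset\SL_2(K)$.

\begin{enumerate}
\item By Sen's theorem, each Casimir eigenvalue of an eigenform is given by a fixed power series in finitely many Hecke eigenvalues. As $M$ is free, this gives an identity $\Delta m=\delta(t_1,\dots,t_d)m$ for $m\in M$. The idea is that of \cite{DPS}; the case we need takes a few lines.

\item Both sides of this identity have unbounded denominators. One consequence of the Artin--Rees lemma removes them, when applied first to the Hecke variables and then to the group variables (Proposition \ref{prop:key}). This leads straight to the mod $p$ eigenspace. It replaces the comparison of graded modules at varying radii and the torsion-freeness theorem of \cite[\S\S 2, 4, 5]{Sor}, and no Banach representations or families of them intervene. The filtration on $\Lambda$, the use of leading terms of Casimir elements and the resulting relations are Sorgdrager's. We read the relations off at two radii where the leading term is a single monomial.

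\item As in \cite{Zhao}, the relations make the dual of the eigenspace finite over the Iwasawa algebra of a ramified torus. To prove faithfulness we use the noncompact group $\SL_2(K)$. Frobenius and conjugation degenerate the torus to a unipotent subgroup, and for the latter faithfulness follows from the Stone--Weierstrass theorem (Section \ref{sec:lower}). This replaces both patching and the control theorem. Unlike Zhao's argument, it does not apply to representations of compact groups.
\end{enumerate}

The only substantial arithmetic results quoted in the proof of Theorem \ref{thm:main} are the existence of Galois representations attached to eigenforms and Sen's theorem. They are stated as Theorems \ref{thm:galois} and \ref{thm:sen}.

\subsection{Structure of the paper}

Sections \ref{sec:notation} and \ref{sec:groups} fix notation and recall the Iwasawa and distribution algebras of $H$. Section \ref{sec:algebra} contains the Artin--Rees argument. The two bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, which are purely local. In Section \ref{sec:global} we check their hypotheses for automorphic forms and deduce the theorems above.

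\section{Notation}
\label{sec:notation}

\subsection{Fields}
From now on $p\geq5$. Let $K_2/K$ be the unramified quadratic extension. Extension of scalars does not affect Theorem \ref{thm:main}, so we assume $\bbF\supset\bbF_{p^{2f}}$. Put $\cO:=W(\bbF)$, $E:=\cO[1/p]$ and $\cJ:=\Hom_{\bbQ_p\text{-alg}}(K,E)$. The $p$-adic valuation is written $\val$, with $\val(p)=1$. The absolute Galois group of a field $L$ is written $\Gamma_L$, and Frobenius elements are geometric.

\subsection{Representations}
For sequences of positive numbers, $u_n\asymp u_n'$ means that $u_n/u_n'$ is bounded above and away from $0$. Let $\sfU(n)$ be the principal congruence subgroup of level $p^n$ in $\nU_{1,1}(\cO_K)$. The Gelfand--Kirillov dimension of a nonzero admissible smooth representation $\pi$ of $\nU_{1,1}(K)$ over $\bbF$ is the integer $e$ such that $\dim_\bbF\pi^{\sfU(n)}\asymp p^{ne}$. See \cite[\S 5.1]{BHHMS} and \cite[Prop. 2.18]{EP} for the agreement with the homological definition. We write $\pi^\vee$ for the linear dual of $\pi$ with the contragredient action. Modules are left modules.

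\section{Group theory}
\label{sec:groups}

This section sets up coordinates on an open subgroup of $\SL_2(K)$. The subgroup and its valuation are taken from \cite[\S 6.2]{Sor}.

\subsection{The subgroup $H$}

\subsubsection{}
On $2\times2$ matrices over $K$ put
$$\nu\sm{a}{b}{c}{d}:=\min\left\{\val(a),\ \val(b)+\tfrac12,\ \val(c)-\tfrac12,\ \val(d)\right\},$$
so that $\nu(AA')\geq\nu(A)+\nu(A')$. For $n\geq0$ define
$$H_n:=\left\{g\in\SL_2(K):\nu(g-1)\geq n+\tfrac32\right\},\qquad H:=H_0,\qquad\omega(g):=\nu(g-1)-1.$$
On $H$ we have $\omega\geq\frac12>\frac1{p-1}$, $\omega(g^p)=\omega(g)+1$ and $\omega([g,g'])\geq\omega(g)+\omega(g')+1$. Thus $\omega$ is a $p$-valuation whose graded Lie algebra is abelian. Set
$$X:=\begin{pmatrix}0&p\\0&0\end{pmatrix},\qquad Y:=\begin{pmatrix}0&0\\p^2&0\end{pmatrix},\qquad Z:=\begin{pmatrix}p^2&0\\0&-p^2\end{pmatrix}.$$
Each $g\in H$ is uniquely of the form $\exp(aX)\exp(bY)\exp(cZ)$ with $a,b,c\in\cO_K$, and $\omega(g)=\min\{\val(a)+\frac12,\val(b)+\frac12,\val(c)+1\}$. Fix a $\bbZ_p$-basis $a_1,\dots,a_f$ of $\cO_K$. Then the $3f$ elements $\exp(a_iX),\exp(a_iY),\exp(a_iZ)$ form an ordered basis of $H$, and their $p^n$-th powers topologically generate the normal subgroup $H_n$.

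\subsubsection{}
We realize $\nU_{1,1}(K)\subset\GL_2(K_2)$ by means of the form $\sm{0}{1}{-1}{0}$. Its subgroup of determinant $1$ is then $\SL_2(K)$. Let $\sfC$ be the pro-$p$ group of scalars in $\sfU(1)$. Since $p$ is odd, $\sfU(n)$ is the direct product of its intersections with $\SL_2(K)$ and $\sfC$ for $n\geq1$. Hence, if $\sfC$ acts trivially on $\pi$, then
\begin{equation}
\label{eq:sandwich}
\pi^{\sfU(n+1)}\subset\pi^{H_n}\subset\pi^{\sfU(n+2)}.
\end{equation}

\subsection{Iwasawa and distribution algebras}

\subsubsection{}
Put $\Lambda:=\cO\bbra{H}$, and $b_{A,i}:=\exp(a_iA)-1\in\Lambda$ for $A\in\{X,Y,Z\}$. Give $b_{X,i}$ and $b_{Y,i}$ weight $1$ and $b_{Z,i}$ weight $2$, and let $|\alpha|$ be the weight of an ordered monomial $b^\alpha$. We recall the following results of Lazard (\cite[III.2.3.3]{Laz}, \cite[\S 28]{Sch}). The elements of $\Lambda$ are uniquely the series $\sum d_\alpha b^\alpha$ with $d_\alpha\in\cO$. The ideals
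$$\Lambda_n:=\Big\{\sum d_\alpha b^\alpha\in\Lambda:2\val(d_\alpha)+|\alpha|\geq n\text{ for all }\alpha\Big\}\qquad(n\in\bbZ)$$
form a complete ring filtration, and $g-1\in\Lambda_{2\omega(g)}$ for $g\in H$. The graded ring is the enveloping algebra of the graded Lie algebra of $H$. In our case it is thus the commutative polynomial ring over $\bbF$ in the symbols of $p$ and of the $b_{A,i}$. In particular $\Lambda$ is Noetherian, and it is local with maximal ideal $\Lambda_1$.

We give $\Lbar:=\Lambda/p$ the quotient filtration. For a finitely generated $\Lbar$-module $N$, put $\gr N:=\bigoplus_{n\geq0}\Lambda_nN/\Lambda_{n+1}N$. It is generated in degree $0$ over the commutative ring $\gr\Lbar$.

\subsubsection{}
Let $D\supset\Lambda$ be the algebra of distributions on $H$, that is, the continuous dual of the space of locally $\bbQ_p$-analytic functions $H\to E$. By \cite[\S 4]{ST}, it consists of the series $\sum d_\alpha b^\alpha$ with $d_\alpha\in E$ such that $\val(d_\alpha)+s|\alpha|\to\infty$ for every $s>0$. It is complete for its topology, which is defined by the valuations
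$$\val_s\Big(\sum d_\alpha b^\alpha\Big):=\min_\alpha\big(\val(d_\alpha)+s|\alpha|\big),\qquad0<s\leq\tfrac12.$$
We have $\val_s\geq sn$ on $\Lambda_n$. Applying this to products of monomials gives $\val_s(\lambda\mu)\geq\val_s(\lambda)+\val_s(\mu)$. The algebra $D$ acts continuously on any finite-dimensional locally analytic representation of $H$, and $\log(1+b_{A,i})\in D$ acts as the element $a_iA$ of the Lie algebra.

\subsection{Casimir elements}

\subsubsection{}
Let $a_1^*,\dots,a_f^*\in\cO_K$ be the basis dual to $(a_i)$ under the trace. For $\sigma\in\cJ$ and $A\in\{X,Y,Z\}$ put
$$A_\sigma:=\sum_i\sigma(a_i^*)\log(1+b_{A,i}),\qquad\Delta_\sigma:=Z_\sigma^2+2p(X_\sigma Y_\sigma+Y_\sigma X_\sigma).$$
The element $\sum_i\sigma(a_i^*)\otimes a_i$ is the idempotent of $E\otimes_{\bbQ_p}K$ attached to $\sigma$. So $A_\sigma$ is the $\sigma$-component of $A$ in $E\otimes_{\bbQ_p}\mathfrak{sl}_2(K)=\prod_\sigma\mathfrak{sl}_2(E)$, and $\Delta_\sigma$ is $p^4$ times the usual Casimir element of that factor.

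Let $x_\sigma,y_\sigma,z_\sigma\in\gr\Lbar$ be the symbols of $\sum_i\sigma(a_i^*)b_{A,i}$ for $A=X,Y,Z$. The matrix $(\sigma(a_i^*))$ lies in $\GL_f(\cO)$, so
$$\gr\Lbar=\bbF[x_\sigma,y_\sigma,z_\sigma:\sigma\in\cJ].$$

\subsubsection{}
By a \emph{weight} we mean a tuple $k=(k_\sigma)_{\sigma\in\cJ}$ of even integers $k_\sigma\geq0$. Let
$$V_k:=\bigotimes_{\sigma\in\cJ}\big(\mathrm{Sym}^{k_\sigma}(E^2)\otimes{\det}^{-k_\sigma/2}\big),$$
where $\PGL_2(K)$ acts on each factor through $\sigma$. The groups $\nU_{1,1}(K)$ and $H$ act on $V_k$ through the adjoint group $\PGL_2(K)$. Put $V_{k,n}:=V_k\otimes_EE[H/H_n]$. The element $\Delta_\sigma$ acts on $V_{k,n}$ by the scalar $p^4k_\sigma(k_\sigma+2)$.

\begin{lemma}
\label{lem:separate}
An element of $D$ which kills every $V_{k,n}$ is zero.
\end{lemma}

\begin{proof}
The matrix coefficients of the $V_k$ span the regular functions on $(\mathrm{Res}_{K/\bbQ_p}\PGL_2)_E$. So the distribution vanishes on every product of a regular function and a locally constant function. Near each point of $H$, suitable regular functions form an analytic chart. Truncating Taylor series in these charts shows that such products span a dense subspace of the locally analytic functions.
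\end{proof}

\section{Some filtered algebra}
\label{sec:algebra}

The following consequence of the Artin--Rees argument is our only tool for removing denominators. Let $R$ be a ring with a decreasing ring filtration $(R_n)_{n\in\bbZ}$ such that $R_0=R$, and assume that the Rees ring $\bigoplus_{n\in\bbZ}R_n$ is left Noetherian.

\begin{lemma}
\label{lem:AR}
Let $P$ be a finitely generated $R$-module without $p$-torsion. For every large enough integer $c$ and every $n\geq0$, we have
$$P\cap\sum_{j\geq0}p^{-j}R_{n+cj}P=R_nP\qquad\text{inside }P[1/p].$$
\end{lemma}

\begin{proof}
The module $\bigoplus_nR_nP$ is finitely generated over the Rees ring. Hence so is its submodule $\bigoplus_n(pP\cap R_nP)$. If $c\geq0$ bounds the degrees of a finite set of homogeneous generators of the latter, then $pP\cap R_{n+c}P\subset pR_nP$ for all $n$.

Now suppose that $m=\sum_{j=0}^lp^{-j}m_j$ lies in $P$, where $m_j\in R_{n+cj}P$ and $l\geq1$. Then $m_l\in pP$, so $p^{-1}m_l\in R_{n+c(l-1)}P$. Adding this element to $m_{l-1}$ shortens the sum. By induction $m\in R_nP$. The other inclusion is clear.
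\end{proof}

We use two examples. In both, the variables are central and finite in number.
\begin{enumerate}
\item[(A)] $R=\Lambda[\xi_1,\dots,\xi_d]$, filtered by the powers of $(\xi_1,\dots,\xi_d)$. The Rees ring is a quotient of a polynomial ring over $\Lambda$, so it is Noetherian.
\item[(B)] $R=\Lambda[\eta_1,\dots,\eta_e]$, with $R_n=\Lambda_n[\eta_1,\dots,\eta_e]$. The Rees ring is a polynomial ring over $\bigoplus_n\Lambda_n$. It is Noetherian, because a complete filtered ring with Noetherian graded ring has a Noetherian Rees ring \cite[Prop. II.2.2.1]{LvO}.
\end{enumerate}

\section{Upper bound on Gelfand--Kirillov dimension}
\label{sec:upper}

We now bound the special fiber of a free $\Lambda$-module on which the Casimir eigenvalues are analytic functions of finitely many commuting operators.

\subsection{Setup}
\label{upper:setup}

Let $M=\Lambda^r$, and let $t_1,\dots,t_d$ be commuting $\Lambda$-linear endomorphisms of $M$. We make the following assumptions.
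\begin{enumerate}
\item[(H1)] Each $t_i$ is nilpotent on $M/\Lambda_1M$.
\item[(H2)] For each $\sigma\in\cJ$ there is a series $\delta_\sigma\in E\bbra{\xi_1,\dots,\xi_d}$, convergent on the open unit polydisc, with the following property. For all $k$ and $n$, the space $\Hom_\Lambda(M,V_{k,n})\otimes_E\Ebar$ is spanned by joint eigenvectors of the $t_i$ whose tuple of eigenvalues $\tau$ satisfies $\delta_\sigma(\tau)=p^4k_\sigma(k_\sigma+2)$.
\end{enumerate}
By (H1) the $t_i$ are topologically nilpotent, so $\tau$ does lie in the open unit polydisc. Let $\fa$ be the ideal $(t_1,\dots,t_d)$ of $\cO[t_1,\dots,t_d]$, and put
$$\Mbar:=M/(pM+\fa M).$$
We embed $M[1/p]$ in $D^r$, and define $\val_s$ on $D^r$ as the minimum over the coordinates. Fix $\sigma$ and write $\delta_\sigma=\sum_\beta u_\beta\xi^\beta$. The convergence assumption says that
\begin{equation}
\label{eq:conv}
\val(u_\beta)+\epsilon\deg\beta\longrightarrow\infty\qquad\text{for every }\epsilon>0.
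\end{equation}

\begin{lemma}
\label{lem:identity}
For every $m\in M$ we have $\Delta_\sigma m=\sum_\beta u_\beta t^\beta m$ in $D^r$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $t_i^\kappa M\subset\Lambda_1M$ for all $i$. Then $\val_s(t^\beta m)\geq s(\kappa^{-1}\deg\beta-d)$, so the series converges by \eqref{eq:conv}. Let $\mu\in D^r$ be the difference of the two sides. Any $\phi\in\Hom_\Lambda(M,V_{k,n})\otimes_E\Ebar$ extends to a continuous $D$-linear map on $D^r$. If $\phi$ is an eigenvector as in (H2), then
$$\phi(\mu)=\big(p^4k_\sigma(k_\sigma+2)-\delta_\sigma(\tau)\big)\phi(m)=0.$$
Hence every $\phi$ kills $\mu$. As $M$ is free, each coordinate of $\mu$ kills $V_{k,n}$, and Lemma \ref{lem:separate} gives $\mu=0$.
\end{proof}

\subsection{Reduction mod $p$}

The next proposition transfers this identity to $\Mbar$.

\begin{propn}
\label{prop:key}
There are constants $0<s_0\leq\frac12$ and $l_0$ with the following property. Let $0<s\leq s_0$, let $l\geq l_0$ and $n\geq0$ be integers, and let $\lambda\in\Lambda_n$ satisfy
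$$\val_s(p^l\Delta_\sigma-\lambda)>sn.$$
Then the image of $\lambda$ in $\gr^n\Lbar$ kills $\gr\Mbar$.
\end{propn}

\begin{proof}
\emph{The Hecke variables.} Apply Lemma \ref{lem:AR} to $M$ in example (A), with $\xi_i$ acting as $t_i$. We get $c\geq1$ such that $Q:=\sum_{j\geq0}p^{-j}\fa^{1+(c-1)j}M$ satisfies $M\cap Q=\fa M$. Put
$$M':=\sum_{j\geq0}p^{-j}\fa^{cj}M\ \subset\ M+Q.$$
Since $(M+Q)/Q=M/\fa M$, the projection $M\to\Mbar$ extends to a $\Lambda$-linear map
\begin{equation}
\label{eq:extend}
M'\longrightarrow\Mbar.
\end{equation}
We have $t^\beta M\subset p^{\lfloor\deg\beta/c\rfloor}M'$. By \eqref{eq:conv} there is therefore an $l_0$ such that $p^{l_0}u_\beta t^\beta M\subset pM'$ for all $\beta$.

\emph{The group variables.} The module $M'$ is finitely generated over the polynomial ring over $\Lambda$ whose variables act as the operators $p^{-1}t^\beta$ with $\deg\beta=c$. Lemma \ref{lem:AR} in example (B) gives $c'\geq2$ such that, for all $n\geq0$,
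\begin{equation}
\label{eq:AR2}
M'\cap\sum_{j\geq0}p^{-j}\Lambda_{n+1+c'j}M'=\Lambda_{n+1}M'.
\end{equation}
Put $s_0:=1/c'$.

\emph{Conclusion.} Let $s,l,n,\lambda$ be as in the statement, and let $m\in M$. By Lemma \ref{lem:identity}, a long enough partial sum $m_1$ of $\sum_\beta p^lu_\beta t^\beta m$ satisfies $\val_s(\lambda m-m_1)>sn$. By the choice of $l_0$ we have $m_1\in pM'$.

Consider the terms $d_\alpha b^\alpha$ in the coordinates of $\lambda m-m_1\in M[1/p]$. Those with $\val(d_\alpha)>0$ add up to an element $m_2\in pM$. Those with $\val(d_\alpha)=-j\leq0$ satisfy $|\alpha|>n+j/s\geq n+c'j$, so they add up to an element of $p^{-j}\Lambda_{n+1+c'j}M$. Only finitely many $j$ occur. Thus $\lambda m-m_1-m_2$ lies in the left side of \eqref{eq:AR2}, and so
$$\lambda m\in pM'+\Lambda_{n+1}M'.$$
Applying \eqref{eq:extend} gives $\lambda\Mbar\subset\Lambda_{n+1}\Mbar$. The image of $\lambda$ in $\gr^n\Lbar$ therefore kills $\gr^0\Mbar$, which generates $\gr\Mbar$ over the commutative ring $\gr\Lbar$.
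\end{proof}

\begin{cor}
\label{cor:relations}
If $q$ is a large enough power of $p^f$, then $z_\sigma^{2q}$ and $(x_\sigma y_\sigma)^q$ kill $\gr\Mbar$ for every $\sigma\in\cJ$.
\end{cor}

\begin{proof}
Let $\theta$ be a real number with $\frac1{p-1}<\theta<\frac p{2(p-1)}$. Since $p\geq5$, this open interval contains $\frac12$. Put $s:=\theta/q$.

Let $b$ be one of the $b_{A,i}$ and put $u:=\val_s(b^q)$. Then $u$ is $\theta$ or $2\theta$, so $\frac1{p-1}<u<\frac p{p-1}$. In the series $q\log(1+b)=\sum_{e\geq1}(-1)^{e-1}qb^e/e$, write $e=qp^je'$ with $j\in\bbZ$ and $e'$ prime to $p$. The term of index $e$ has valuation $ue'p^j-j$. The convex function $j\mapsto up^j-j$ equals $u$ at $j=0$ and exceeds $u$ at $j=\pm1$. So every term other than $b^q$ has valuation greater than $u$.

Put $\widetilde A:=\sum_i\sigma(a_i^*)b_{A,i}^q$. We have shown that
$$\val_s(qX_\sigma-\widetilde X)>\theta,\qquad\val_s(qY_\sigma-\widetilde Y)>\theta,\qquad\val_s(qZ_\sigma-\widetilde Z)>2\theta.$$
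The elements $\widetilde X,\widetilde Y\in\Lambda_q$ and $\widetilde Z\in\Lambda_{2q}$ have valuations $\theta,\theta,2\theta$. Their symbols are $x_\sigma^q,y_\sigma^q,z_\sigma^q$, because $q$ is a power of $p^f$. We now fix two values of $\theta$.
\begin{itemize}
\item If $\theta<\frac12$, then $1+2\theta>4\theta$, and so
$$\val_s\big(q^2\Delta_\sigma-\widetilde Z^2\big)>4\theta=s\cdot4q.$$
\item If $\theta>\frac12$, then $4\theta-1>2\theta$, and so
$$\val_s\big(p^{-1}q^2\Delta_\sigma-2(\widetilde X\widetilde Y+\widetilde Y\widetilde X)\big)>2\theta=s\cdot2q.$$
\end{itemize}
For large $q$, Proposition \ref{prop:key} applies with $n=4q$ in the first case and $n=2q$ in the second. It shows that $z_\sigma^{2q}$ and $4(x_\sigma y_\sigma)^q$ kill $\gr\Mbar$.
\end{proof}

\subsection{The upper bound}

Let $B:=\bbF\bbra{\cO_K}$ be the algebra of $\bbF$-valued measures on the additive group $\cO_K$. It is a power series ring in the $f$ variables $[a_i]-1$; let $\fn$ be its maximal ideal. Following \cite{Zhao}, we let $B$ act on $\Lbar$-modules through the ramified torus
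$$\cO_K\longrightarrow H,\qquad a\longmapsto\exp(a(X+Y)).$$

\begin{propn}
\label{prop:upper}
Let $\pi\neq0$ be a smooth representation of $H$ over $\bbF$ such that $N:=\pi^\vee$ is a quotient of a finite direct sum of copies of $\Mbar$. Then $N$ is finitely generated over $B$. If $e\leq f$ is its Krull dimension over $B$, then $\dim_\bbF\pi^{H_n}\asymp p^{ne}$.
\end{propn}

\begin{proof}
We have $\exp(a_i(X+Y))=\exp(a_iX)\exp(a_iY)g$ with $\omega(g)\geq2$. So $[a_i]-1$ maps to $b_{X,i}+b_{Y,i}$ modulo $\Lbar_2$, and the symbols of these elements span the same space as the $x_\sigma+y_\sigma$. By Corollary \ref{cor:relations}, the quotient $\gr N/\sum_\sigma(x_\sigma+y_\sigma)\gr N$ is killed by all the $x_\sigma^{2q},y_\sigma^{2q},z_\sigma^{2q}$. It therefore vanishes in degrees above some $n_0$, which means that
$$\Lambda_{n+1}N=\fn\Lambda_nN+\Lambda_{n+2}N\qquad(n\geq n_0).$$
Since $\fn\Lambda_nN$ is closed in the compact module $N$, iteration gives $\Lambda_{n+1}N=\fn\Lambda_nN$. Hence
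$$\fn^nN\subset\Lambda_nN\subset\fn^{n-n_0}N\qquad(n\geq n_0).$$
In particular $N/\fn N$ is finite, so $N$ is finitely generated over $B$ by the topological Nakayama lemma. The Hilbert--Samuel theorem now gives $\dim_\bbF N/\Lambda_nN\asymp n^e$.

The dual of $\pi^{H_n}$ is $N/J_nN$, where $J_n:=\ker(\Lbar\to\bbF[H/H_n])$ is the two-sided ideal generated by the $b_{A,i}^{p^n}$. A monomial of weight at least $4fp^n$ has an exponent at least $p^n$, so $\Lbar_{4fp^n}\subset J_n\subset\Lbar_{p^n}$. The result follows.
\end{proof}

\section{Lower bound on Gelfand--Kirillov dimension}
\label{sec:lower}

To obtain $e=f$ in Proposition \ref{prop:upper}, it suffices to show that $B$ acts faithfully. In this section $\pi$ is any smooth representation of $\SL_2(K)$ over $\bbF$. For $A\in\mathfrak{sl}_2(K)$ with $\nu(A)\geq\frac32$, define an ideal of $B$ by
$$I(A):=\Big\{\mu\in B:\int_{\cO_K}\exp(aA)\phi\,d\mu(a)=0\text{ for all }\phi\in\pi\Big\}.$$
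Elements $A$ which are conjugate under $\SL_2(K)$ give the same ideal.

\subsection{Degenerating the torus}

\begin{lemma}
\label{lem:degenerate}
We have $I(X+Y)\subset I(X)$.
\end{lemma}

\begin{proof}
Let $\mu\in I(X+Y)$, and let $q$ be a power of $|\bbF|$. The measure $\mu^{q^2}\in I(X+Y)$ is the pushforward of $\mu$ under multiplication by $q^2$. This says that $\mu\in I(q^2(X+Y))$. Conjugating by $\diag(q^{-1},q)$, we get $\mu\in I(X+q^4Y)$. For fixed $\phi\in\pi$ and large $q$, smoothness gives $\exp(a(X+q^4Y))\phi=\exp(aX)\phi$ for all $a\in\cO_K$. Hence $\mu\in I(X)$.
\end{proof}

\subsection{The unipotent subgroup}

For irreducible representations of $\GL_2(K)$, the next lemma is due to Hu, Morra and Schraen \cite{HMS}. The underlying rigidity of invariant ideals is of the kind studied by Chai \cite{Chai} and Ardakov \cite{Ard}. We give a direct proof from Kaplansky's version of the Stone--Weierstrass theorem \cite{Kap}: an algebra of continuous functions from a profinite set to a nonarchimedean valued field is uniformly dense if it contains the constants and separates points.

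\begin{lemma}
\label{lem:unipotent}
If $\SL_2(K)$ acts nontrivially on $\pi$, then $I(X)=0$.
\end{lemma}

\begin{proof}
A proper normal subgroup of $\SL_2(K)$ is central, so no $\exp(aX)\neq1$ acts trivially on $\pi$. Thus $I(X)$ is not open, and $B/I(X)$ has a quotient which is a one-dimensional domain. The normalization of this domain is a power series ring $\bbF'\bbra{u}$ over a finite field. The resulting local homomorphism $B\to\bbF'\bbra{u}$ is integration of a nontrivial continuous character $\chi:\cO_K\to1+u\bbF'\bbra{u}$.

For $c\in p\cO_K$ the unit $1+c$ is a square, so $(1+c)X$ is conjugate to $X$. Hence $I(X)$ is stable under pushforward by multiplication by $1+c$, and
$$\int_{\cO_K}\chi(a)\chi(ca)\,d\mu(a)=0\qquad\text{for all }\mu\in I(X),\ c\in p\cO_K.$$
The characters $a\mapsto\chi(ca)$ form a group, so their span over $\bbF'(\!(u)\!)$ is an algebra. They separate points: if $a\neq0$, then $pa\cO_K$ has finite index in $\cO_K$, and $\chi$ is nontrivial on it because $1+u\bbF'\bbra{u}$ is torsion-free. So this algebra is dense in the continuous functions on $\cO_K$, and so is its product with $\chi$. Therefore $\mu=0$.
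\end{proof}

\begin{cor}
\label{cor:local}
In Proposition \ref{prop:upper}, suppose that $\pi$ is the restriction of a smooth representation of $\SL_2(K)$ with nontrivial action. Then $\dim_\bbF\pi^{H_n}\asymp p^{nf}$.
\end{cor}

\begin{proof}
The two lemmas give $I(X+Y)=0$. So $B$ acts faithfully on $\pi$, hence on $\pi^\vee$, and $e=\dim B=f$.
\end{proof}

\section{Global applications}
\label{sec:global}

It remains to construct a module $M$ as in Subsection \ref{upper:setup} from automorphic forms.

\subsection{Setup}
\label{global:setup}

\subsubsection{}
Let $F/F^+$, $\bbG$, $v$ and $\sfK^v$ be as in Subsection \ref{intro:main}. Let $\Sigma$ be a finite set of finite places of $F^+$, containing those above $p$, outside which $\sfK^v$ is the product of the groups of integral points of $\bbG$. Call a place $w$ of $F$ \emph{good} if it is split over $F^+$ and does not lie above $\Sigma$. Good places have density one. At such a place we identify $\bbG$ with $\GL_2$, and let $T_w^{(1)},T_w^{(2)}$ be the Hecke operators of $\diag(\varpi_w,1)$ and $\diag(\varpi_w,\varpi_w)$. Let $\bbT$ be the polynomial algebra over $\cO$ on these operators.

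Let $\rhobar:\Gamma_F\to\GL_2(\bbF)$ be continuous, absolutely irreducible and unramified outside $\Sigma$. Put
$$\fm=\fm_{\rhobar}:=\big(p,\ T_w^{(1)}-\tr\rhobar(\Frob_w),\ \nN(w)T_w^{(2)}-\det\rhobar(\Frob_w)\big)_{w\text{ good}}\subset\bbT.$$

Shrinking $\sfK^v$ and enlarging $\Sigma$ only enlarges $S_\bbG(\sfK^v,\bbF)[\fm]$. To prove Theorem \ref{thm:main}, we may therefore assume that the projection of $\sfK^v$ to some place is torsion-free. The finite groups $g^{-1}\bbG(F^+)g\cap\sfK^v\nU_{1,1}(\cO_K)$, for $g\in\bbG(\bbA_{F^+}^\infty)$, are then trivial.

\subsubsection{}
Let $\sfK=\sfK^v\sfK_v$ with $\sfK_v$ compact open, and let $V$ be a representation of $\sfK_v$. We write $S_\bbG(\sfK,V)$ for the space of functions $\phi:\bbG(F^+)\backslash\bbG(\bbA_{F^+}^\infty)\to V$ such that $\phi(gh)=h_v^{-1}\phi(g)$ for $h\in\sfK$. We quote two results.

\begin{thm}
\label{thm:galois}
For every $\sfK_v$ and every weight $k$, the space $S_\bbG(\sfK,V_k)\otimes_E\Ebar$ is spanned by eigenvectors of $\bbT$. For each system of eigenvalues $\psi$ occurring in it, there is a continuous representation $\rho_\psi:\Gamma_F\to\GL_2(\Ebar)$, unramified outside $\Sigma$, such that:
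\begin{itemize}
\item for good $w$, $\rho_\psi(\Frob_w)$ has trace $\psi(T_w^{(1)})$ and determinant $\nN(w)\psi(T_w^{(2)})$;
\item $\rho_\psi$ is Hodge--Tate at $v$, and its two Hodge--Tate weights at an embedding $K_2\to E$ extending $\sigma$ differ by $k_\sigma+1$.
\end{itemize}
\end{thm}

The first assertion holds because $\bbG$ is compact at infinity. The second is base change to $\GL_2$ \cite{Rog} combined with \cite[Thm. 2.1.1]{BLGGT}; see \cite[Thm. 2.3]{Gue}, and compare \cite[Thm. 6.1]{KM22}.

\begin{thm}[Sen \cite{Sen88,Sen93}]
\label{thm:sen}
Let $A$ be an affinoid $E$-algebra. To a continuous representation $\Gamma_{K_2}\to\GL_2(A)$ one can attach, compatibly with change of $A$, a monic quadratic polynomial over $K_2\otimes_{\bbQ_p}A$ whose specialization at each point is the characteristic polynomial of the Sen operator. In particular, at a Hodge--Tate point, the roots of its component at an embedding $K_2\to E$ are the Hodge--Tate weights at that embedding (up to a common sign).
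\end{thm}

\subsection{Hecke eigenspaces}

We first record two standard properties of the eigenspace.

\begin{lemma}
\label{lem:standard}
The group $\sfC$ acts trivially on $S_\bbG(\sfK^v,\bbF)[\fm]$, and $\SL_2(K)$ fixes no nonzero vector of this space.
\end{lemma}

\begin{proof}
The finite id\`eles of $F$ map to the center of $\bbG(\bbA_{F^+}^\infty)$ by $z\mapsto z/\overline z$, and the image contains $\sfC$ by Hilbert's Theorem 90. On forms of a fixed level they act through a ray class group. This group is generated by the classes of good places $w$, which act as $T_w^{(2)}$. So $\sfC$ acts on the eigenspace through a character to $\bbF^\times$, which is trivial as $\sfC$ is pro-$p$.

Suppose that $\phi\neq0$ lies in the eigenspace and is fixed by $\SL_2(K)$. By strong approximation \cite[Thm. 7.12]{PR}, $\bbG^{\mathrm{der}}(F^+)\SL_2(K)$ is dense in $\bbG^{\mathrm{der}}(\bbA_{F^+}^\infty)$, so $\phi(g)$ depends only on $\det g$. Hence $(T_w^{(1)})^2\phi=(\nN(w)+1)^2T_w^{(2)}\phi$ for good $w$. By Chebotarev's theorem, $(\tr\rhobar)^2=4\det\rhobar$ on $\Gamma_{F(\zeta_p)}$. The projective image of $\Gamma_{F(\zeta_p)}$ is thus a $p$-group, and it is normal with cyclic quotient in that of $\Gamma_F$. If it is nontrivial, it fixes a unique line, which is then $\Gamma_F$-stable. If it is trivial, the projective image of $\rhobar$ is cyclic. Both cases contradict absolute irreducibility.
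\end{proof}

\begin{propn}
\label{prop:global}
There are $M$ and $t_1,\dots,t_d$ satisfying \textnormal{(H1)} and \textnormal{(H2)} such that $S_\bbG(\sfK^v,\bbF)[\fm]^\vee$ is a quotient of $\Mbar$.
\end{propn}

\begin{proof}
\emph{The module.} The group $H$ acts freely, with finitely many orbits, on the profinite set
$$\cX:=\bbG(F^+)\backslash\bbG(\bbA_{F^+}^\infty)/\sfK^v\sfC.$$
So the module of measures $\widetilde M:=\cO\bbra{\cX}$ is finite free over $\Lambda$, where $h\cdot[x]=[xh^{-1}]$. It has a commuting action of $\bbT$, and
$$\Hom_\Lambda(\widetilde M,V_{k,n})=S_\bbG(\sfK^v\sfC H,V_{k,n})\cong S_\bbG(\sfK^v\sfC H_n,V_k).$$
By Lemma \ref{lem:standard}, $\widetilde M/\fm\widetilde M=S_\bbG(\sfK^v,\bbF)[\fm]^\vee$.

Each finite $\bbT$-module $\widetilde M/\Lambda_n\widetilde M$ is the direct sum of its localizations at maximal ideals. Hence $M:=\varprojlim_n(\widetilde M/\Lambda_n\widetilde M)_\fm$ is a $\bbT$-equivariant direct summand of $\widetilde M$, and it is free because $\Lambda$ is local. The ideal $\fm$ acts nilpotently on $M/\Lambda_1M$. Nakayama's lemma, applied to the complementary summand, gives $M/\fm M=\widetilde M/\fm\widetilde M$. So it is enough to find $t_1,\dots,t_d\in\fm$ satisfying (H2).

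\emph{The operators.} Let $\rho^{\mathrm{u}}:\Gamma_F\to\GL_2(R)$ be the universal deformation of $\rhobar$ unramified outside $\Sigma$. The ring $R$ is a complete Noetherian local $\cO$-algebra, and it is topologically generated by traces \cite{Maz,Car}. By Chebotarev's theorem, there are good places $w_1,\dots,w_d$ and a surjection
$$\cO\bbra{\xi_1,\dots,\xi_d}\longrightarrow R,\qquad\xi_i\longmapsto\tr\rho^{\mathrm{u}}(\Frob_{w_i})-c_i,$$
where $c_i\in\cO$ lifts $\tr\rhobar(\Frob_{w_i})$. Put $t_i:=T_{w_i}^{(1)}-c_i\in\fm$.

\emph{The power series.} The surjection identifies the rigid generic fiber of $\mathrm{Spf}\,R$ with a closed analytic subspace of the open unit polydisc. Given $\sigma$, choose an extension of it to $K_2$. By Theorem \ref{thm:sen}, the discriminant of the corresponding component of the Sen polynomial of $\rho^{\mathrm{u}}|_{\Gamma_{K_2}}$ is an analytic function on this subspace. The polydisc is quasi-Stein, so by \cite{Kiehl} the function extends to a power series $\delta'_\sigma$ convergent on the whole polydisc. Put $\delta_\sigma:=p^4(\delta'_\sigma-1)$.

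By Theorem \ref{thm:galois}, $\Hom_\Lambda(M,V_{k,n})\otimes_E\Ebar$ is spanned by eigenvectors of $\bbT$. Let $\psi$ be the system of eigenvalues of one of them. The elements of $\fm$ are topologically nilpotent on $M$, so their images under $\psi$ have positive valuation. By the Chebotarev and Brauer--Nesbitt theorems, $\rho_\psi$ is a deformation of $\rhobar$. It defines the point of the polydisc with coordinates $\tau=(\psi(t_i))_i$. Therefore $\delta'_\sigma(\tau)=(k_\sigma+1)^2$, that is, $\delta_\sigma(\tau)=p^4k_\sigma(k_\sigma+2)$.
\end{proof}

\subsection{Gelfand--Kirillov dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi$ be a subrepresentation as in the theorem. By Proposition \ref{prop:global}, $\pi^\vee$ is a quotient of a finite direct sum of copies of $\Mbar$. By Lemma \ref{lem:standard}, $\SL_2(K)$ acts nontrivially on $\pi$ and $\sfC$ acts trivially. Corollary \ref{cor:local} and \eqref{eq:sandwich} give $\dim_\bbF\pi^{\sfU(n)}\asymp p^{nf}$.
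\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
A $12$-generic parameter exists only if there is an integer strictly between $12$ and $p-12$, so $p\geq5$. The assumption on the image makes $\rhobar$ absolutely irreducible. Finally, $\pi(\rbar)$ is a nonzero subrepresentation of $S_\bbG(\sfK^v,\bbF)[\fm_{\rhobar}]$. So Theorem \ref{thm:main} applies.
\end{proof}

We end with the version for several places above $p$, in which nonvanishing is not a hypothesis. Let $\rbar$ be modular in the sense of \cite[\S 10.1]{KM}, have cyclotomic multiplier, and satisfy the last three conditions of Theorem \ref{thm:KM}. We take the following data from \cite[\S 7A]{KM22} and \cite[\S 10.2]{KM}.
\begin{itemize}
\item An auxiliary place $w_0$ of $F$, split over $F^+$, such that $\rhobar(\Frob_{w_0})$ has eigenvalues $\gamma_1,\gamma_2\in\bbF$ with $\gamma_1/\gamma_2\notin\{1,\nN(w_0)^{\pm1}\}$.
\item A level $\sfK_0$ which is Iwahori at $w_0$ and hyperspecial elsewhere, and for which the groups $g^{-1}\bbG(F^+)g\cap\sfK_0$ have order prime to $p$. Its principal congruence subgroup of level $p$ is $\sfK_1$.
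\item The ideal $\fm'_{\rbar}$ generated by $\fm_{\rhobar}$, $T_{w_0}^{(1)}-\gamma_1$ and $\nN(w_0)T_{w_0}^{(2)}-\gamma_1\gamma_2$.
\item For each place $v'\mid p$, a Serre weight $W_{v'}$ in the predicted set $\mathrm{W}^?(\rbar|_{\Gamma_{F^+_{v'}}})$.
\end{itemize}

\begin{cor}
\label{cor:several}
The representation
$$\pi:=\Hom_{\sfK_0^v/\sfK_1^v}\Big(\bigotimes_{v'\mid p,\ v'\neq v}W_{v'},\ S_\bbG(\sfK_1^v,\bbF)[\fm'_{\rbar}]\Big)$$
of $\bbG(F_v^+)$ has Gelfand--Kirillov dimension $[F_v^+:\bbQ_p]$.
\end{cor}

\begin{proof}
The representation $\pi$ embeds in a finite direct sum of copies of $S_\bbG(\sfK_1^v,\bbF)[\fm_{\rhobar}]$. By Theorem \ref{thm:main}, we need only show that $\pi\neq0$. Put $W:=\bigotimes_{v'\mid p}W_{v'}$ and $L:=S_\bbG(\sfK_1,\cO)_{\fm_{\rhobar}}$, a projective $\cO[\sfK_0/\sfK_1]$-module. The Serre weight theorem of \cite{KM22}, which is proved at level $\sfK_0$ (see Prop. 7.3 and Cor. 7.5 there), states that $\Hom_{\sfK_0}(W,L/p)\neq0$.

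It remains to pass from $\fm_{\rhobar}$ to $\fm'_{\rbar}$; compare \cite[Rmk. 10.1]{KM}. By local-global compatibility at $w_0$ \cite[Thm. 2.1.1]{BLGGT} and the condition on $\gamma_1/\gamma_2$, each automorphic representation contributing to $L$ is an irreducible unramified principal series at $w_0$. On its two-dimensional space of Iwahori invariants, the eigenvalues of $T_{w_0}^{(1)}$ lift $\gamma_1$ and $\gamma_2$, and $\nN(w_0)T_{w_0}^{(2)}$ acts by their product. Thus $L=L_1\oplus L_2$ according to the residual eigenvalue of $T_{w_0}^{(1)}$, where $L_1=L_{\fm'_{\rbar}}$. The projective $\cO[\sfK_0/\sfK_1]$-modules $L_1$ and $L_2$ have the same character, so they are isomorphic \cite[\S 16.1]{Serre}. Hence $\Hom_{\sfK_0}(W,L_1/p)\neq0$. The $\fm'_{\rbar}$-torsion of this finite-dimensional space is nonzero, and so $\pi\neq0$.
\end{proof}

\begin{thebibliography}{BHHMS23}

\bibitem[Ard12]{Ard} K. Ardakov, \emph{Prime ideals in nilpotent Iwasawa algebras}, Invent. Math. \textbf{190} (2012).

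\bibitem[BLGGT14]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. (2) \textbf{179} (2014).

\bibitem[BHHMS23]{BHHMS} C. Breuil, F. Herzig, Y. Hu, S. Morra and B. Schraen, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for $\GL_2$}, Invent. Math. \textbf{234} (2023).

\bibitem[Car94]{Car} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994).

\bibitem[Cha08]{Chai} C.-L. Chai, \emph{A rigidity result for $p$-divisible formal groups}, Asian J. Math. \textbf{12} (2008).

\bibitem[DLH26]{DLH} A. Dotto and B. V. Le Hung, \emph{Gelfand--Kirillov dimension and mod $p$ cohomology for inner forms of $\GL_2$}, arXiv:2604.15164.

\bibitem[DLLM26]{DLLM} A. Dotto, D. Le, B. V. Le Hung and S. Morra, \emph{A note on finite length for $\GL_2$}, arXiv:2611.20896.

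\bibitem[DPS25]{DPS} G. Dospinescu, V. Pa\v{s}k\={u}nas and B. Schraen, \emph{Infinitesimal characters in arithmetic families}, Selecta Math. (N.S.) \textbf{31} (2025), Paper No. 76.

\bibitem[EP20]{EP} M. Emerton and V. Pa\v{s}k\={u}nas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020).

\bibitem[GN22]{GN} T. Gee and J. Newton, \emph{Patching and the completed homology of locally symmetric spaces}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[Gue11]{Gue} L. Guerberoff, \emph{Modularity lifting theorems for Galois representations of unitary type}, Compos. Math. \textbf{147} (2011).

\bibitem[HMS14]{HMS} Y. Hu, S. Morra and B. Schraen, \emph{Sur la fid\'elit\'e de certaines repr\'esentations de $\GL_2(F)$ sous une alg\`ebre d'Iwasawa}, Rend. Semin. Mat. Univ. Padova \textbf{131} (2014).

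\bibitem[HW22]{HW} Y. Hu and H. Wang, \emph{On the mod $p$ cohomology for $\GL_2$: the non-semisimple case}, Camb. J. Math. \textbf{10} (2022).

\bibitem[Kap50]{Kap} I. Kaplansky, \emph{The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. \textbf{1} (1950).

\bibitem[Kie67]{Kiehl} R. Kiehl, \emph{Theorem A und Theorem B in der nichtarchimedischen Funktionentheorie}, Invent. Math. \textbf{2} (1967).

\bibitem[KM22]{KM22} K. Kozio\l{} and S. Morra, \emph{Serre weight conjectures for $p$-adic unitary groups of rank 2}, Algebra Number Theory \textbf{16} (2022).

\bibitem[KM23]{KM} K. Kozio\l{} and S. Morra, \emph{Gelfand--Kirillov dimension for mod $p$ representations of $p$-adic unitary groups of rank 2}, arXiv:2308.01974.

\bibitem[Laz65]{Laz} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[LvO96]{LvO} H. Li and F. van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, 1996.

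\bibitem[Maz89]{Maz} B. Mazur, \emph{Deforming Galois representations}, in Galois groups over $\bbQ$, MSRI Publ. \textbf{16}, Springer, 1989.

\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Rog90]{Rog} J. Rogawski, \emph{Automorphic representations of unitary groups in three variables}, Ann. of Math. Stud. \textbf{123}, Princeton, 1990.

\bibitem[Sch11]{Sch} P. Schneider, \emph{$p$-adic Lie groups}, Grundlehren Math. Wiss. \textbf{344}, Springer, 2011.

\bibitem[Sen88]{Sen88} S. Sen, \emph{The analytic variation of $p$-adic Hodge structure}, Ann. of Math. (2) \textbf{127} (1988).

\bibitem[Sen93]{Sen93} S. Sen, \emph{An infinite dimensional Hodge--Tate theory}, Bull. Soc. Math. France \textbf{121} (1993).

\bibitem[Ser77]{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. \textbf{42}, Springer, 1977.

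\bibitem[Sor26a]{Sor} R. Sorgdrager, \emph{Gelfand--Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\GL_2$ and quaternion units}, arXiv:2602.08856.

\bibitem[Sor26b]{SorThesis} R. Sorgdrager, \emph{Gelfand--Kirillov dimensions and the $p$-adic Langlands program}, PhD thesis, 2026.

\bibitem[ST03]{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003).

\bibitem[Zha26]{Zhao} J. Zhao, \emph{Ramified tori and Gelfand--Kirillov dimension of mod $p$ representations}, with an appendix by Y. Hu, arXiv:2611.04350.

\end{thebibliography}

\end{document}
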